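# Connected diagrams in random regular graphs: subgraph counts, perfect matchings and monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every connected graph $H$ and all degrees $d$, when the number of copies of $H$ in the random $d$-regular graph is asymptotically normal. We also complete the proof of Gao's conjecture that the number of perfect matchings is asymptotically normal whenever $\min(d,n-d)\to\infty$. For even $n$ and growing degrees, this yields the monotonicity conjecture of Gao, Isaev and McKay. The main tool is a bound on joint cumulants of edges, proved by an expansion over connected partition diagrams.

## 1. Results

Let $G=\mathbb G(n,d)$ be a uniformly random $d$-regular graph on $[n]$, where $1\le d\le n-2$ and $dn$ is even. Put
$$p=\frac d{n-1},\qquad \lambda=1-p,\qquad q=p\lambda,\qquad \rho=\lambda/p .$$
Write $v(F),e(F),c(F)$ for the numbers of vertices, edges and components of a graph $F$. A variable $X$ is *asymptotically normal* if $(X-\mathbb EX)/\sqrt{\operatorname{Var}X}$ tends in law to $N(0,1)$.

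### Small subgraphs

Let $X_H$ count the copies of $H$, and let $m(H)=\max_{K\subseteq H}e(K)/v(K)$. Ruciński [20] proved that in the binomial random graph, $X_H$ is asymptotically normal if and only if $np^{m(H)}\to\infty$ and $n^2(1-p)\to\infty$. For regular graphs the problem was highlighted in McKay's ICM survey [18]. The best previous results are as follows.

- For fixed $d$, short cycle counts are asymptotically independent Poisson variables [4, 23].
- Normality holds for cycles and strictly balanced graphs when $d$ grows slowly enough [19, 10].
- Normality holds for triangles when $d\to\infty$ and $d=O(\sqrt n)$ (Gao [7]).
- Normality holds for connected non-stars when $\min(d,n-d)\ge n/\log n$ (Sah and Sawhney [21]).

Even for triangles the range between $\sqrt n$ and $n/\log n$ was open; see [5].

A *core* is a nonempty simple graph of minimum degree at least 2. Let $N(H,K)$ count the copies of $K$ in $H$, and let $P_4$ be the path with four vertices. Star counts in $G$ are deterministic.

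**Theorem 1.** *Let $H$ be connected and not a star.*

*(a) $X_H$ is asymptotically normal if and only if $\min(d,n-d)\to\infty$ and $np^{m(H)}\to\infty$.*

*(b) If $\min(d,n-d)\to\infty$, then, summing over isomorphism types of cores,*
$$\frac{\operatorname{Var}X_H}{(\mathbb EX_H)^2}\sim\sum_K N(H,K)^2\operatorname{aut}(K)\frac{\rho^{e(K)}}{n^{v(K)}}+6N(H,P_4)^2\frac{\rho^3}{n^5}.$$

### Perfect matchings

For even $n$, let $Z$ count the perfect matchings of $G$. Gao [8] proved that $Z$ is asymptotically normal if $d\to\infty$ and $d=O(n^{1/7}/\log n)$. She conjectured that $\min(d,n-d)\to\infty$ suffices. The dense case was also asked in [21].

**Theorem 2.** *Fix $\varepsilon>0$. If $n$ is even, $d\ge n^\varepsilon$ and $n-d\to\infty$, then*
$$\operatorname{Var}Z\sim\frac{\lambda^3}{6d^3}(\mathbb EZ)^2,\qquad \Big\|\frac Z{\mathbb EZ}-1+\frac{X_{C_3}-\mathbb EX_{C_3}}{d^3}\Big\|_2=o\big((\lambda/d)^{3/2}\big).$$
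*Hence, by Theorem 1 and Gao's theorem, $Z$ is asymptotically normal whenever $\min(d,n-d)\to\infty$.*

### Monotonicity

Gao, Isaev and McKay [9] conjectured that for $d_1\le d_2$, apart from the pairs $(1,2)$ and $(n-3,n-2)$, there is a coupling with $\mathbb G(n,d_1)\subseteq\mathbb G(n,d_2)$ with probability $1-o(1)$. Well-separated degrees are covered by sandwiching and sprinkling results [9, 3, 12]. Improving on [8], Hollom, Lichev, Mond, Portier and Wang [11] proved the conjecture when $n$ is even, $3\le d_1\le n^{1/7}/\log n$ and $d_2\to\infty$. At $d_1\approx\sqrt n$, even $d_2=d_1+1$ was open.

**Corollary 3.** *Fix $\varepsilon>0$ and let $n$ be even. The graphs $\mathbb G(n,d)$ with $n^\varepsilon\le d\le n-1-n^\varepsilon$ can be coupled to form one increasing chain with probability $1-O(n^{-\varepsilon/2})$. Consequently, the conjecture holds for even $n$ whenever $3\le d_1\le d_2\le n-4$, $d_2\to\infty$ and $n-d_1\to\infty$.*

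We do not treat monotonicity for odd $n$ or for two bounded degrees. Nor do we treat the other spanning subgraphs in Gao's conjecture.

### Method

Let $x_e$ indicate that the pair $e$ is an edge of $G$. Put $y_e=x_e-p$, $z_e=y_e/p$ and $\omega(H)=e(H)+c(H)-2$.

**Theorem 4.** *Let the pairs $e_1,\dots,e_k$, with repetitions allowed, span the simple graph $H$. Uniformly in $n$ and $1\le d\le n-2$,*
$$|\kappa(y_{e_1},\dots,y_{e_k})|\le C_k\,q\,n^{-\omega(H)}.$$

Our starting point is the idea of Liu and Privault [17]: write cumulants of subgraph counts as sums over connected partition diagrams, and find the dominant diagrams by counting vertices and edges. Their model has independence, which $G$ lacks. We therefore first apply the diagram expansion to a switching identity, where it becomes a recursion proving Theorem 4. We then apply it to subgraph counts and to $\log Z$.

Theorem 4 gives a weighted dependency graph in the sense of Féray [6], who treated $d=1$. Related self-consistent equations appear in [2, 16]. We also use Janson's graph factors [13], leaf removal as in [21], and an interpolation in the spirit of Barvinok [1]. Approximating $Z$ by the triangle count follows [8], after [14].

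## 2. Preliminaries

Throughout, $n$ is large. Implied constants may depend on fixed graphs, on fixed orders and on $\varepsilon$, but not on $n$ or $d$. The word "const" denotes a non-random quantity. Put $D=n/\rho$, and note that $nq\ge1/2$ and $d\le D\le n^2$.

We identify graphs with edge sets and write $y_F=\prod_{e\in F}y_e$. An edge set appearing as an argument of $\kappa$ stands for the list of its variables $y_e$.

The connected diagram formula [15] states that, for disjoint index sets $I_1,\dots,I_r$,
$$\kappa\Big(\prod_{i\in I_1}Y_i,\dots,\prod_{i\in I_r}Y_i\Big)=\sum_{\pi}\prod_{B\in\pi}\kappa(Y_i:i\in B).\tag{1}$$
The sum is over partitions $\pi$ of $\bigcup I_j$ whose join with $\{I_1,\dots,I_r\}$ has one block. The sum over all partitions gives the joint moment.

We shall repeatedly use
$$\sum_{w\ne u}y_{uw}=0,\qquad y_e^2=(1-2p)y_e+q,\qquad z_e^2=(\rho-1)z_e+\rho.\tag{2}$$

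For distinct vertices $a,b,u,v$, number the pairs $ab,uv,au,bv$ as $1,2,3,4$, and set
$$\begin{aligned}Q&=x_1x_2(1-x_3)(1-x_4)-x_3x_4(1-x_1)(1-x_2)\\&=q(y_1+y_2-y_3-y_4)+(1-2p)(y_1y_2-y_3y_4)-y_1y_2(y_3+y_4)+y_3y_4(y_1+y_2).\end{aligned}\tag{3}$$
Exchanging $\{ab,uv\}$ with $\{au,bv\}$ preserves degrees. Hence $\mathbb E[Qf]=0$ for every function $f$ of the other pairs.

**Lemma 5.** *Let $A$ be a set of pairs of bounded maximum degree, with $|A|\le n\min(d,n-1-d)/8$, and let $ab\notin A$. Then $\mathbb E\big[|y_{ab}|\mid (x_e)_{e\in A}\big]\le20q$.*

*Proof.* By complementation it suffices to bound the conditional probability of $ab\in G$ by $10p$. We may assume $p\le1/10$. A graph containing $ab$ can be switched as above, without touching $A$, in at least $dn-2|A|-2d(d+O(1))\ge dn/2$ ways. Each resulting graph arises in at most $d^2$ ways. So the probability is at most $2d/n$. ∎

**Lemma 6.** *Outside an event $\mathcal B$ of probability at most $\exp(-n^{3/2}/2)$, the following holds. Pin some vertices of a fixed graph $F$, and place the others injectively at random outside a bounded set. If $F$ has an induced matching of size $\nu$ on unpinned vertices, then the average of $y_F$ is $O(n^{-\nu/4})$. This remains true if $y_e$ is replaced by $0$ on at most $n$ pairs.*

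*Proof.* Among degree sequences with sum $dn$, the regular one has the most realisations. Indeed, suppose $d_u\ge d_v+2$. Fix everything except how the $s$ other vertices adjacent to exactly one of $u,v$ are divided between them. Moving one unit of degree from $u$ to $v$ changes the count from $\binom si$ to $\binom s{i-1}$. This is no smaller, since $2i-s\ge2$.

It follows that the binomial random graph with density $p$ is $d$-regular with probability at least $n^{-n-2}$. Let $\mathcal B$ be the event that $|\sum_{u\ne v}f_uy_{uv}g_v|>n^{7/4}$ for some $f,g\in[-1,1]^n$. Hoeffding's inequality at the extreme points gives $\mathbb P(\mathcal B)\le 2\cdot4^nn^{n+2}e^{-n^{3/2}}$.

Generate the placement by choosing random disjoint sets of equal size $\Theta(n)$, one per unpinned vertex, and then a uniform point in each set. Condition on the sets and on all vertices outside the matching. The average factors into $\nu$ bilinear forms, each $O(n^{-1/4})$ outside $\mathcal B$. Zeroing $n$ pairs changes each form by $O(1/n)$. ∎

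## 3. Proof of Theorem 4

If $A$ and $B$ share an edge, then
$$\omega(A\cup B)\le\omega(A)+\omega(B).\tag{4}$$
For a pair $f$ and a list $R$ of pairs, (1) and (2) give
$$\kappa(y_f,y_f,R)=(1-2p)\kappa(y_f,R)+q\mathbf 1_{R=\emptyset}-\sum_{A\subseteq R}\kappa(y_f,A)\kappa(y_f,R\setminus A).\tag{5}$$
By (4), (5) and induction, it suffices to treat distinct pairs. For a single edge the cumulant is zero. Define
$$E_t(H)=qn^{-\omega(H)}+q^{e(H)/2}n^{-t}.$$
Since $\omega(H)\ge e(H)-1$ and $nq\ge1/2$,
$$qn^{-\omega(H)}=O(q^{e(H)/2}n^{-1})\qquad\text{if }e(H)\ge2.\tag{6}$$

Let $\mathcal P(t)$ be the statement that $\kappa(H)=O(E_t(H))$ for every fixed $H$. Lemma 5 gives $\kappa(H)=O(q^{e(H)})$, so $\mathcal P(0)$ holds. We show that $\mathcal P(t)$ implies $\mathcal P(t+\frac12)$. Taking $t\ge\omega(H)$ then proves the theorem.

Assume $\mathcal P(t)$, and write $k=e(H)\ge2$ and $\omega=\omega(H)$.

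**Step 1: if $H$ has at least $\ell$ leaves, where $\ell\in\{1,2\}$, then $\kappa(H)=O(E_{t+\ell/2}(H))$.**

Let $w$ be a leaf with neighbour $u$, and put $H_0=H-uw$. By (2) and symmetry,
$$(n-v(H)+1)\kappa(H)=-\sum_{w'\in V(H)\setminus\{u,w\}}\kappa(y_{uw'},H_0).$$
If $uw'\notin H_0$, then $H_0+uw'$ has $k$ edges and $\omega(H_0+uw')\ge\omega-1$.

If $uw'\in H_0$, then $\omega(H_0)=\omega-1$, and we apply (5). In each product the edge counts sum to $k$, and the values of $\omega$ sum to at least $\omega-1$. By (6), all terms except $(1-2p)\kappa(H_0)$ are $O(qn^{1-\omega}+q^{k/2}n^{-t})$. Therefore
$$\kappa(H)=O\big(E_{t+1}(H)+n^{-1}\deg_{H_0}(u)\,|\kappa(H_0)|\big).$$
When $\deg_{H_0}(u)>0$, we have $n^{-1}E_{t'}(H_0)=O(E_{t'+1/2}(H))$ for every $t'$. This proves the case $\ell=1$. If $H$ has two leaves, then either $\deg_{H_0}(u)=0$ or $H_0$ has a leaf. This proves the case $\ell=2$.

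**Step 2: let $H^+$ be $H$ with an edge $ab$ replaced by a path $auvb$ through new vertices. Then**
$$\kappa(H)=-q^{-1}\kappa(H^+)+O(E_{t+1/2}(H)).\tag{7}$$

Put $H'=H-ab$. We have $\kappa(Q,H')=0$, because every term of its expansion in moments contains a factor $\mathbb E[Qy_A]$ with $A\subseteq H'$. Expand it using (3) and (1). The monomial $y_1$ gives $q\kappa(H)$. The one-block diagram of $y_2y_3y_4$ gives $\kappa(H^+)$. We must show that all other terms are $O(qE_{t+1/2}(H))$.

The identification $u\mapsto b$, $v\mapsto a$ sends all four pairs to $ab$ and cannot increase the number of components. So the other linear terms are $\pm q$ times cumulants of $k$-edge graphs that have a leaf and have $\omega$-value at least $\omega$. Step 1 handles these.

A monomial $y_F$ with $|F|\in\{2,3\}$ gives products $\kappa(B_1)\cdots\kappa(B_j)$, where the $B_i$ partition $H'\cup F$ and each meets $F$. We may assume $e(B_i)\ge2$. The same identification and (4) give
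$$\sum_i\omega(B_i)\ge\omega+|F|-j.$$
Let $\ell_i$ count the leaves of $B_i$ among $u,v$. Bound $\kappa(B_i)$ by $O(E_{t+\ell_i/2}(B_i))$ and multiply out.

- The product of the first summands is at most $q^jn^{j-|F|-\omega}=O(q^2n^{-\omega})$.
- By (6), each mixed product is $O(q^{(k-1+|F|)/2}n^{-t-1})$.
- The product of the second summands is at most $q^{(k-1+|F|)/2}n^{-t-\sum\ell_i/2}$.

If $|F|=2$, then $\sum\ell_i\ge2$. If $|F|=3$, then $\sum\ell_i\ge1$ except for the diagram $H^+$. Since $n^{-1/2}=O(q^{1/2})$, this proves (7).

**Step 3.** Iterate (7), obtaining graphs $H^{(L)}$ in which $ab$ is replaced by a path of length $2L+1$. As $q^{-j}E_{t+1/2}(H^{(j)})=O(E_{t+1/2}(H))$,
$$\kappa(H)=(-q)^{-L}\kappa(H^{(L)})+O(E_{t+1/2}(H)).$$
If $q\le n^{-1/10}$, the first term is $O(q^L)=O(n^{-L/10})$ by Lemma 5.

Otherwise, take an induced matching of size at least $(2L-1)/3$ in the interior of the path. Its edges still form an induced matching in any subgraph containing them. Expanding $\kappa(H^{(L)})$ in moments, and using symmetry and Lemma 6, gives $\kappa(H^{(L)})=O(n^{-(2L-1)/12})$.

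In both cases the first term is $O(n^{1-L/15})$. For a large fixed $L$ this is $O(q^{k/2}n^{-t-1/2})$. ∎

## 4. Proof of Theorem 1

For a loopless multigraph $F$, let $S_F$ be the average of $z_{\phi(F)}$ over injections $\phi:V(F)\to[n]$. Isolated vertices do not affect $S_F$, and $S_\emptyset=1$. Summing over edge subsets of $H$,
$$X_H=\frac{(n)_{v(H)}p^{e(H)}}{\operatorname{aut}H}\sum_{F\subseteq H}S_F.\tag{8}$$
If $w$ is a leaf of $F$ with neighbour $u$, then (2) gives
$$S_F=-\frac1{n-v(F)+1}\sum_{w'\in V(F)\setminus\{u,w\}}S_{F-w+uw'}.\tag{9}$$
Repeated edges can be removed using (2). In particular, $S_F$ is deterministic for stars and for $2K_2$, and
$$S_{P_4}=-S_{C_3}/(n-3)+\text{const}.\tag{10}$$

Put
$$\sigma_F=n^{-v(F)/2}\rho^{e(F)/2},\quad \hat S_F=S_F/\sigma_F,\quad \mu_F=n^{v(F)}q^{e(F)},\quad \beta(F)=e(F)-v(F)+c(F).$$
Call a core *primitive* if it is a cycle or has no component that is a cycle.

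**Lemma 7.**

*(a) For a core $F$, $\|S_F\|_2=O(\sigma_F)$. Also $\|S_F\|_r=O(n^{\beta(F)-1}D^{-e(F)/2})$ for every fixed $r$.*

*(b) If $nq\to\infty$ and $F,F'$ are primitive, then $\operatorname{Cov}(\hat S_F,\hat S_{F'})=\operatorname{aut}(F)\mathbf 1_{F\cong F'}+o(1)$.*

*(c) Let $nq\to\infty$. Take finitely many non-isomorphic connected cores, all of whose nonempty subgraphs $K$ satisfy $\mu_K\to\infty$. Then their variables $\hat S_F-\mathbb E\hat S_F$ converge jointly to independent normals.*

*Proof.* Expand a joint moment or cumulant of $\hat S_{F_1},\dots,\hat S_{F_r}$ according to the overlap pattern of the placed copies, and then into diagrams. Let $U$ be the union of the copies. Let $v_*$ and $e_*$ count the vertices and edges covered exactly once.

Diagrams with a singleton block vanish. By Theorem 4, a block with $k$ distinct edges and $c$ components contributes $O(q^k(nq)^{1-k}n^{1-c})$. In a non-singleton block, $k-1$ is at least half the number of singly covered edges. So every diagram is
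$$O\big(q^{e(U)}(nq)^{-e_*/2}\big).\tag{11}$$

Let $K_i\subseteq F_i$ consist of the vertices and edges lying in at least two of $F_1,\dots,F_{i-1}$. Then $2v(U)-\sum v(F_i)=v_*-\sum v(K_i)$, and likewise for edges. A pattern has at most $n^{v(U)}$ placements, so its total contribution is
$$O\Big(n^{(v_*-e_*)/2}\prod_i\mu_{K_i}^{-1/2}\Big).\tag{12}$$

Call a pattern *split* if the copies fall into two nonempty classes with vertex-disjoint unions. Every connected diagram on a split pattern has a block with $c\ge2$. Thus, for cumulants, split patterns gain a further factor $1/n$.

Each singly covered vertex meets at least two singly covered edges, so $e_*\ge v_*$. If equality holds, the singly covered part is a union of cycles that are components of $U$.

For (a), the first bound follows because $K_1,K_2$ are empty. The second follows from (12) for even $r$, because $\mu_K=\Omega(n^{1-\beta(F)})$ for all $K\subseteq F$, and $\sigma_F\le n^{(\beta(F)-1)/2}D^{-e(F)/2}$.

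For (b) and (c), a pattern with $e_*=v_*>0$ is split, so only patterns with $e_*=v_*=0$ matter. If $r=2$, the two copies then coincide. The diagram pairing each edge with its twin gives $q^{e(F)}$, and every other diagram is $O(q^{e(F)}/(nq))$. This proves (b).

In (c), a non-negligible pattern must also have every $K_i$ empty. Then each vertex and edge is covered exactly twice. By connectedness, the copies coincide in disjoint pairs. For $r\ge3$ this pattern is split. So all cumulants of order at least 3 tend to zero. ∎

Let $a(F)$ be the maximum of $\sigma_K$ over cores $K\subseteq F$, with $a(F)=0$ for forests. Put $b=\sigma_{C_3}/n$, and write sd for standard deviation.

**Lemma 8.** *For simple $F$, $\operatorname{sd}(S_F)=O(a(F)+b)$. If $F$ has a leaf and $F\ne P_4$, then $\operatorname{sd}(S_F)=O(d^{-1/2}(a(F)+b))$.*

*Proof.* Induct on $v(F)$. Cores and $P_4$ are covered by Lemma 7(a) and (10). For other nonempty $F$, apply (9). By (2), a term with a doubled edge is a combination of smaller subgraphs of $F$ with coefficients $O(1/d)$, so induction applies.

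Each remaining term is $O(1/n)S_{F'}$, where $F'=F-w+uw'$ is simple. Since $F\ne P_4$, the graph $F'$ is not a triangle. Consider a core $K\subseteq F'$.

- If $K$ is a cycle of length $\ell$, then $\sigma_K/n=bD^{-(\ell-3)/2}$.
- If $uw'\notin K$, then $\sigma_K\le a(F)$.
- Otherwise $K-uw'$ contains a cycle. Pruning leaves and isolated vertices only increases $\sigma$, so $\sigma_K\le\rho^{1/2}a(F)\le n^{1/2}a(F)$.

Thus $a(F')/n\le a(F)+b$, and $\sigma_{F'}/n\le d^{-1/2}(a(F)+b)$ if $F'$ is a core. Now use Lemma 7(a) if $F'$ is a core, (10) if $F'=P_4$, and induction otherwise. ∎

A non-primitive core $K\subseteq H$ has $\sigma_K\le D^{-3/2}a(H)$. Therefore, with an error measured in $L^2$,
$$\sum_{F\subseteq H}S_F=\text{const}+\sum_{K\text{ primitive}}N(H,K)S_K-\frac{N(H,P_4)}{n-3}S_{C_3}+O\Big(\frac{a(H)+b}{\sqrt d}\Big).\tag{13}$$

**Variance.** The argument for (11) gives $\mathbb ES_F=O(D^{-e(F)/2})$ for simple $F$, so the left side of (13) has mean $1+o(1)$. A connected non-star contains $P_4$ or is a triangle. Hence the error in (13) is negligible, and Lemma 7(b) gives Theorem 1(b).

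**Sufficiency.** By passing to subsequences, assume that always $p\le1/2$ or always $p>1/2$.

If $p\le1/2$, then $\mu_K\to\infty$ for all nonempty $K\subseteq H$. Disconnected cores are then negligible in (13), since $\sigma_K\asymp\mu_K^{-1/2}$ and $\sigma$ is multiplicative over components.

If $p>1/2$, then $\rho<1$. A core $K$ that is not a cycle contains a cycle $C$ on fewer vertices, so $\sigma_K\le n^{-1/2}\sigma_C$. Only cycles matter.

Cycles satisfy the hypothesis of Lemma 7(c) whenever $nq\to\infty$. In both cases that lemma gives normality.

**Necessity.** If the conditions fail, one of the following holds along a subsequence.

1. *$\min(d,n-d)\to\infty$ and $np^{m(H)}=O(1)$.* Pruning a densest subgraph gives a core with $\sigma_K=\Omega(1)$. By (b), $\operatorname{sd}(X_H)=\Omega(\mathbb EX_H)$. Since $X_H\ge0$, the standardised count is bounded below and cannot be asymptotically normal.

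2. *$d$ is fixed.* As $H$ is connected, its cores satisfy $0\le e(K)-v(K)\le e(H)-v(H)$. By (8) and Lemma 8, $\operatorname{sd}(X_H)=O(n^{v(H)-e(H)}(a(H)+b))=O(1)$. An integer variable with bounded variance is not asymptotically normal.

3. *$n-1-d$ is fixed.* If it equals 1, then $X_H$ is deterministic. Otherwise the numbers $Y_3,Y_4$ of triangles and 4-cycles in the complement tend to independent Poisson variables with positive means [4, 23]. Here $\sigma_{C_\ell}\asymp n^{-\ell}$ and $b\asymp n^{-4}$. Complementation replaces $z$ by $-z/\rho$, so (8) and (10) give, in $L^2$,
$$n^3S_{C_3}=-6Y_3+\text{const}+o(1),\qquad n^4S_{C_4}=8Y_4+\text{const}+o(1).$$
Again only cycles matter in (13). If $H$ contains a triangle, an affine image of $X_H$ equals $Y_3+o(1)$. If not, an affine image equals $8N(H,C_4)Y_4+6N(H,P_4)Y_3+o(1)$. The limit is nondegenerate and discrete, so convergence of types excludes normality. ∎

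## 5. Proof of Theorem 2

Assume $\varepsilon\le1/2$ and $n^\varepsilon\le d\le n-10$. Let $M$ be a uniform perfect matching of $K_n$, independent of $G$, and set
$$Z_\alpha=\mathbb E_M\prod_{e\in M}(1+\alpha z_e)=\sum_k\binom{n/2}k\alpha^kS_{kK_2},\qquad f(\alpha,\alpha')=\log\mathbb E[Z_\alpha Z_{\alpha'}].$$
Then $Z_0=1$, and $Z_1$ is a constant multiple of $Z$. We show that $f$ is well approximated on all of $[0,1]^2$ by its Taylor polynomials at the origin. Their coefficients involve only small subgraphs.

Call a family of functions indexed by $n,d$ *tame* if, for each fixed $R$, it is uniformly within $O(n^{-R})$ of a polynomial of degree $O_R(1)$. The coefficients may depend on $n$ and $d$.

### 5.1 Spanning subgraphs of maximum degree two

Call $(\mathbf s,\mathbf t)$ *admissible* if $\mathbf t=(t_e)$ is the indicator of a graph $T$ on $[n]$ of maximum degree at most 2, and $0\le s_e\le t_e$. Define
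$$\Pi^H=\prod_{e\notin H}(1+s_ez_e)\ge0,\qquad \mathcal G=\mathbb E\Pi^\emptyset,\qquad \psi(H)=\mathbb E[z_H\Pi^H]/\mathcal G.$$
Thus $\psi(\emptyset)=1$ and $\psi(e)=\partial\log\mathcal G/\partial s_e$.

**Lemma 9.** *On admissible pairs, $\mathcal G>0$, and $\log\mathcal G$ is tame and is $O(n^{1-\varepsilon})$.*

*Proof.* We prove along the way, by induction on the support size of $\mathbf s$, that $\mathcal G>0$ and $|\psi(e)|\le1/2$ for all $e$. This is clear for $\mathbf s=0$. All constants below are independent of the stage of the induction.

Since $\mathcal G$ is affine in each coordinate, the hypothesis for smaller supports shows that zeroing a coordinate multiplies $\mathcal G$ by at most 2. So $\mathcal G\ge2^{-n}$. By Lemma 5, for bounded $H'\subseteq H$,
$$\mathbb E[|z_{H'}|\Pi^H]=O(\lambda^{e(H')}\mathcal G).\tag{14}$$

An *expansion* is a sum $\sum_Fc_F\psi(F)$ over graphs on $[n]$ with boundedly many edges, where the $c_F$ are polynomials of bounded degree in $(\mathbf s,\mathbf t)$. Its *size* is the supremum of $\sum_F|c_F|\lambda^{e(F)/2}$ over admissible pairs. By (14), its value is at most a constant times its size. Put $\delta=1/(np\sqrt\lambda)=O(n^{-\varepsilon})$.

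*Leaves.* Expand $0=\sum_w\mathbb E[z_{uw}z_{H_0}\Pi^{H_0}]$ using the identities
$$z(1+sz)=s\rho(1+sz)+(1-s)(1+s\rho)z,\qquad z^2=\rho(1+sz)+(\rho-1-s\rho)z.$$
The first is used when $uw\notin H_0$, and the second when $uw\in H_0$. At most two of the $s_{uw}$ are nonzero. So for a bounded set $V\supseteq V(H_0)\cup\{u\}$,
$$\sum_{w\notin V}\psi(H_0+uw)=\deg_{H_0}(u)\,\psi(H_0)+\text{an expansion of size }O(\lambda^{(e(H_0)+1)/2}/p).\tag{15}$$
In particular, averaging over the position of a leaf gains a factor $O(\delta)$ in size.

*Switching.* Let $ab\in H$, $k=e(H)$ and $H'=H-ab$. Write $\equiv$ for equality up to an expansion of size $O(\delta\lambda^{k/2})$. For distinct $u,v\notin V(H)$,
$$(1-t_{au})(1-t_{uv})(1-t_{vb})\,\mathbb E[Qz_{H'}\Pi^H]=0.$$
Divide by $p^2\lambda\mathcal G$ and expand $Q$ in the variables $z$. Linear monomials have coefficients $\pm1$. The others have coefficients $O(1/\lambda)$, and that of $z_2z_3z_4$ is $p/\lambda$.

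When the prefactor is 1, a monomial $z_F$ contributes $\psi(H'\cup F)$ if $ab\in F$. Otherwise it contributes $\psi(H'\cup F)-s_{ab}\psi(H\cup F)$. Including coefficients, all these terms have size $O(\lambda^{k/2})$, with two exceptions: $\psi(H+uv)$ and $\psi(H'+au+bv)$ appear with size $O(\lambda^{(k-1)/2})$.

Average over $u,v$. The prefactor differs from 1 for a fraction $O(1/n)$ of choices, so it may be dropped modulo $\equiv$. Every term not coming from $z_1$ or $z_2z_3z_4$ has a leaf in $\{u,v\}$. By (15), the non-exceptional ones are $\equiv0$.

For the two exceptions, apply (15) to the leaf $v$. The remainders have size $O(\lambda^{(k-1)/2}/(np))=O(\delta\lambda^{k/2})$. The degree term vanishes for $H+uv$. For $H'+au+bv$ it is $O(1/(n\lambda))\psi(H'+au)$, whose average over the leaf $u$ is $\equiv0$.

This proves the case $L=1$ of
$$\psi(H)\equiv(-p/\lambda)^L\operatorname{avg}_P\big[\psi(H'\cup P)-s_{ab}\psi(H\cup P)\big],\tag{16}$$
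where $P$ ranges over $a$–$b$ paths of length $2L+1$ with interior outside $V(H)$. To pass from $L$ to $L+1$, apply the case $L=1$ to both graphs at an interior edge $e$ of $P$. The new terms with a factor $s_e$ are $\equiv0$, because $s_e\ne0$ for only a fraction $O(1/n)$ of paths.

For the same reason we may insert the factor $\prod_{e\in P}(1-t_e)$ in (16). Its right side becomes
$$(-p/\lambda)^L\,\mathcal G^{-1}\,\mathbb E\Big[z_{H'}\Pi^H\operatorname{avg}_P\prod_{e\in P}(1-t_e)z_e\Big].$$
This is $O(q^L)$ by (14). It is also $O(q^{-L}p^{-1}n^{-(2L-1)/12})$ by (14) and Lemma 6. Here $\mathcal B$ is negligible, because $\Pi^H/\mathcal G\le e^{O(n\log n)}$. Splitting at $q=n^{-1/10}$ gives the bound $O(n^{2-L/15})$.

*Iteration.* We have shown that, for every nonempty $H$ and every $R$, $\psi(H)$ is an expansion of size $O(\delta\lambda^{e(H)/2})$ plus $O(n^{-R})$. In particular $\psi(e)=O(n^{-\varepsilon})$, which closes the induction.

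Substitute this statement into itself $i$ times. At each substitution choose $R$ large enough to absorb the polynomially bounded coefficients already present. The coefficients of $\psi(\emptyset)=1$ add up to a polynomial, and the remaining expansion has size $O(\delta^i)$. Thus $\psi(e)$ is tame, uniformly in $e$. The lemma now follows from
$$\log\mathcal G(\mathbf s)=\int_0^1\sum_es_e\,\psi(e)\big|_{\tau\mathbf s}\,d\tau,\qquad \sum_es_e\le n.\qquad∎$$

### 5.2 Summing over pairs of matchings

**Lemma 10.** *On $[0,1]^2$, $f$ is tame and is $O(n)$.*

*Proof.* Fix $M$, and let $M'$ be a second uniform perfect matching. On a common edge, use
$$(1+\alpha z)(1+\alpha'z)=\big[1+(\alpha+\alpha'-\alpha\alpha')z\big]+\alpha\alpha'\rho(1+z).$$
This gives
$$e^f=\mathbb E_{M'}\sum_{J\subseteq M\cap M'}(\alpha\alpha'\rho)^{|J|}\mathcal G(\mathbf s).$$
Here $T=M\cup M'$. The weight $s_e$ is $1$ on $J$, is $\alpha+\alpha'-\alpha\alpha'$ on other common edges, and is $\alpha$ or $\alpha'$ on the remaining edges of $M$ or $M'$ respectively.

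Fix $R$. By Lemma 9, replace $\log\mathcal G$ by a polynomial $\Psi$ of bounded degree $K$, with error $O(n^{-R})$. By averaging, we may take $\Psi$ invariant under vertex permutations. Let $j=|J|$. Let $c_\ell$ count the components of $T\setminus J$ containing exactly $\ell$ edges of $M$.

*The form of $\Psi$.* An invariant polynomial is a linear combination of homomorphism sums of multigraphs with at most $K$ edges, each edge carrying $\mathbf s$ or $\mathbf t$. These sums factor over components of the multigraph. Each connected sum is additive over components of $T$. An alternating cycle with $\ell>K$ edges of $M$ contributes $\ell$ times a fixed polynomial in $\alpha,\alpha'$. These values of $\ell$ total $n/2-j-\sum_{\ell\le K}\ell c_\ell$.

Hence $\Psi$ is a polynomial of bounded degree in $\alpha,\alpha'$, $x=j/n$ and $c_1/n,\dots,c_K/n$. For a small fixed $\eta>0$, every integer vector $(j,c_1,\dots,c_K)\in[0,\eta n]^{K+1}$ occurs. Interpolation on a grid therefore shows that all coefficients are $O(n^{1-\varepsilon})$.

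Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is obtained by setting every $c_\ell=0$. Then $|\Psi_1|=O(n^{-\varepsilon}\sum_{\ell\le K}c_\ell)$. As a polynomial in $\alpha,\alpha',x,c_1,\dots,c_K$, the function $\Psi_1$ has coefficients $O(n^{-\varepsilon})$.

*Reduction to one variable.* Put $\theta=\alpha\alpha'\rho/2\le n^{1-\varepsilon}$ and $\gamma_j=\prod_{i<j}\frac{n-2i}{n-2i-1}$. Summing first over $J$ gives
$$e^{f+O(n^{-R})}=\sum_{j=0}^{n/2}\frac{\theta^j}{j!}\gamma_j\,e^{\Psi_0}\,\mathbb E_je^{\Psi_1},\tag{17}$$
where $\mathbb E_j$ averages over $M'$ containing a given $J$ of size $j$. Counting alternating cycles gives the factorial moments
$$\mathbb E_j\prod_\ell(c_\ell)_{a_\ell}=\frac{\gamma_{j+L}}{\gamma_j}\prod_\ell(2\ell)^{-a_\ell},\qquad L=\sum_\ell\ell a_\ell\le n/2-j.\tag{18}$$
They vanish for larger $L$. Since $\gamma_{j+L}/\gamma_j\le2^L$, the sum $\sum_{\ell\le K}c_\ell$ has bounded exponential moments. Thus $\mathbb E_j[|\Psi_1|^ie^{|\Psi_1|}]=O(n^{-i\varepsilon})$ for fixed $i$.

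The ratio of consecutive terms in (17) is consequently $O(\theta/(j+1))$. So we may restrict to $j\le j_0=\lfloor n^{1-\varepsilon/2}\rfloor$, with relative error smaller than every power of $1/n$.

In this range $x\le n^{-\varepsilon/2}$. Expanding $1/(n-2i)$ geometrically shows that $\log\gamma_j$ and each fixed moment (18) are polynomials in $x$ of bounded degree with bounded coefficients, up to $O(n^{-R})$. For $\log\gamma_j$ this uses the formulas for sums of powers. Taylor expansion gives the same for $\log\mathbb E_je^{\Psi_1}$, as a polynomial in $\alpha,\alpha',x$. Hence
$$f=\log\sum_{j\le j_0}\frac{\theta^j}{j!}e^{\Phi(j/n)}+O(n^{-R}),$$
where $\Phi$ is a polynomial of bounded degree in $\alpha,\alpha',x$ with coefficients $O(n^{1-\varepsilon})$.

*The last sum.* For $\tau\in[0,1]$, let $\langle\cdot\rangle_\tau$ be the mean under weights $\theta^je^{\tau\Phi}/j!$ on $0\le j\le j_0$. Then
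$$f=\theta+\int_0^1\langle\Phi\rangle_\tau\,d\tau+O(n^{-R}),$$
so $f=O(n)$. The mass at $j_0$ is smaller than every power of $1/n$. Shifting $j$ therefore gives, up to such an error,
$$\langle x^{i+1}\rangle_\tau=\frac\theta n\big\langle(x+1/n)^i\,e^{\tau(\Phi(x+1/n)-\Phi(x))}\big\rangle_\tau.$$
The exponent has coefficients $O(n^{-\varepsilon})$, so the exponential can be expanded to any fixed precision. This writes each moment of positive order as a combination of boundedly many moments. The coefficients are polynomials in $\alpha,\alpha',\tau$, and are $O(n^{-\varepsilon})$ because $\theta/n\le n^{-\varepsilon}$. Iteration shows that each moment is tame. So $f$ is tame. ∎

**Lemma 11.** *For every $R$ there is a fixed $K\ge6$ such that, on $[0,1]^2$, $f$ is within $O(n^{-R})$ of its degree-$K$ Taylor polynomial $T_Kf$ at the origin.*

*Proof.* Since $|z_e|\le n$, the function $f$ is analytic and bounded on the polydisc of radius $n^{-3}$. Choose a polynomial $P$ of degree at most $K$, with $K\ge6$, within $O(n^{-R})$ of $f$. Put $h=n^{-3K-3-R}$. Choose a polynomial $P'$ of bounded degree within $O(h^Kn^{-R})$ of $f$.

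By equivalence of norms, $P'$ has coefficients $O(n)$, and $P'-P$ has coefficients $O(n^{-R})$. On $[0,h]^2$, Taylor's theorem gives
$$T_Kf-T_KP'=O\big(h^Kn^{-R}+(n^3h)^{K+1}\big)=O(h^Kn^{-R}).$$
Rescaling shows that this polynomial has coefficients $O(n^{-R})$. So does $T_KP'-P=T_K(P'-P)$. Hence $T_Kf=P+O(n^{-R})$ on $[0,1]^2$. ∎

### 5.3 The Taylor coefficients

Write $\log Z_\alpha=\sum_kW_k\alpha^k$ as a formal series.

**Lemma 12.** *$W_1$ and $W_2$ are deterministic, and $W_3=-(1+O(1/n))S_{C_3}/6+\text{const}$, with a deterministic coefficient. For fixed $k\ge4$ and $r$,*
$$\|W_k-\mathbb EW_k\|_r=O(d^{-1/2}D^{-3/2}).$$

*Proof.* We have $S_{K_2}=0$, and $S_{2K_2}$ is deterministic. So $W_3=\binom{n/2}3S_{3K_2}$. By (9) and (10),
$$S_{3K_2}=\frac{4(2S_{P_4}+S_{K_{1,3}})}{(n-4)(n-5)}=\frac{-8S_{C_3}}{(n-3)(n-4)(n-5)}+\text{const}.$$

For $k\ge4$, let $\kappa_M(B)$ be the joint cumulant of the indicators $\mathbf 1_{e\in M}$, $e\in B$. Theorem 4 with $d=1$ gives $\kappa_M(B)=O(n^{1-e(B)-c(B)})$, and this is also true for a single edge. By the moment-cumulant formula, $Z_\alpha$ is the sum of $\prod_B\kappa_M(B)\alpha^{e(B)}z_B$ over families of disjoint nonempty edge sets $B$.

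The formal logarithm of such a sum involves only tuples $(B_i)$ whose intersection graph is connected, with coefficients depending only on that graph. This is the Mayer expansion; see [22]. If $F$ is the multigraph sum of such a tuple, then $\sum_i(c(B_i)-1)\ge c(F)-1$. Summing over the $O(n^{v(F)})$ placements shows that $W_k$ is a combination, with bounded coefficients, of
$$A_F=n^{1-\beta(F)}S_F,\qquad e(F)=k.$$

Now reduce each $F$. Removing a leaf by (9) preserves $e(F)$ and raises $\beta$ by at most 1, so it has bounded coefficients in terms of the $A_F$. Removing a repeated edge by (2) lowers $\beta$ by at least 1, so it has coefficients $O(1/d)$.

The process ends at constants and cores. For a core, $\|A_F\|_r=O(D^{-e(F)/2})$ by Lemma 7(a). Cores with at least four edges contribute $O(D^{-2})$. A triangle arises only after removal of a repeated edge, so it contributes $O(d^{-1}D^{-3/2})$. ∎

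### 5.4 Conclusion

As a formal series,
$$f=\sum_{r\ge1}\frac1{r!}\sum_{k_1,\dots,k_r}\kappa(W_{k_1},\dots,W_{k_r})\prod_i(\alpha^{k_i}+\alpha'^{k_i}).$$
Only terms with $r\ge2$ and all $k_i\ge3$ contribute to $g=f(\alpha,\alpha')-f(\alpha,0)-f(0,\alpha')$. Lemmas 7(a), 11 and 12 therefore give, uniformly on $[0,1]^2$,
$$g=(\alpha\alpha')^3\big(\operatorname{Var}W_3+O(d^{-1/2}D^{-3})\big)+O(n^{-100}),\qquad \operatorname{Var}W_3=O(D^{-3}).$$

Put $V_\alpha=Z_\alpha/\mathbb EZ_\alpha-1$, so that $\mathbb E[V_\alpha V_{\alpha'}]=e^g-1$. Take $h=n^{-12}$. Evaluating at $(1,1)$, $(1,h)$ and $(h,h)$, and using $D\le n^2$, yields
$$\mathbb E(V_1-h^{-3}V_h)^2=o(D^{-3}).$$
The coefficient of $\alpha^k$ in $Z_\alpha$ is at most $n^{2k}$ in absolute value. Hence $h^{-3}V_h=W_3-\mathbb EW_3+O(n^{-4})$, and so
$$\big\|Z/\mathbb EZ-1-(W_3-\mathbb EW_3)\big\|_2=o(D^{-3/2}),\tag{19}$$
uniformly for $n^\varepsilon\le d\le n-10$.

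By (8) and Lemma 12, $W_3=-(1+O(1/n))X_{C_3}/d^3+\text{const}$. If $n-d\to\infty$, Lemma 7(b) gives $\operatorname{Var}W_3\sim1/(6D^3)\sim\lambda^3/(6d^3)$. This proves Theorem 2. ∎

## 6. Proof of Corollary 3

Let $d$ and $d+1$ lie in the stated range. Choose uniformly a pair $(G',M)$, where $G'$ is $(d+1)$-regular and $M$ is a perfect matching of $G'$.

The law of $G'$ has density $Z/\mathbb EZ$ with respect to $\mathbb G(n,d+1)$. By (19), its total variation distance from uniform is $O(d^{-3/2})$. The law of $G'\setminus M$ weights each $d$-regular graph by the number of perfect matchings of its complement. By (19) again, its distance from uniform is $O((n-d)^{-3/2})$.

Correcting both marginals gives a coupling in which $\mathbb G(n,d)\subseteq\mathbb G(n,d+1)$ fails with probability $O(\min(d,n-d)^{-3/2})$. Compose these couplings as a Markov chain in $d$. The failure probabilities sum to $O(n^{-\varepsilon/2})$.

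For the last assertion take $\varepsilon=1/8$. If $d_1<n^{1/8}$, apply the theorem of [11] quoted in Section 1. If $d_2>n-1-n^{1/8}$, apply it to the complements. Otherwise use the chain. ∎

## References

1. A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.
2. R. Bauerschmidt, J. Huang, A. Knowles, H.-T. Yau, Edge rigidity and universality of random regular graphs of intermediate degree, arXiv:1910.10121.
3. N. Behague, D. Il'kovič, R. Montgomery, A proof of the Kim–Vu sandwich conjecture, arXiv:2510.20765.
4. B. Bollobás, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, *European J. Combin.* 1 (1980).
5. G. DeCamillis, P. Gao, When are random regular triangle-free graphs bipartite?, arXiv:2609.17958.
6. V. Féray, Weighted dependency graphs, arXiv:1605.03836.
7. P. Gao, Triangles and subgraph probabilities in random regular graphs, arXiv:2012.01492.
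8. P. Gao, The number of perfect matchings, and the nesting properties, of random regular graphs, arXiv:2104.11850.
9. P. Gao, M. Isaev, B. McKay, Sandwiching dense random regular graphs between binomial random graphs, *Probab. Theory Related Fields* 184 (2022).
10. Z. Gao, N. Wormald, Distribution of subgraphs of random regular graphs, *Random Structures Algorithms* 32 (2008).
11. L. Hollom, L. Lichev, A. Mond, J. Portier, Y. Wang, Monotonicity and decompositions of random regular graphs, arXiv:2505.22875.
12. M. Isaev, B. McKay, A. Southwell, M. Zhukovskii, Sprinkling with random regular graphs, arXiv:2309.00190.
13. S. Janson, Orthogonal decompositions and functional limit theorems for random graph statistics, *Mem. Amer. Math. Soc.* 111 (1994).
14. S. Janson, The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph, *Combin. Probab. Comput.* 3 (1994).
15. V. Leonov, A. Shiryaev, On a method of calculation of semi-invariants, *Theory Probab. Appl.* 4 (1959).
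16. A. Liebenau, N. Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, *J. Eur. Math. Soc.* 26 (2024).
17. Q. Liu, N. Privault, Normal approximation of subgraph counts in the random-connection model, arXiv preprint, 2023.
18. B. McKay, Subgraphs of random graphs with specified degrees, *Proc. ICM*, 2010.
19. B. McKay, N. Wormald, B. Wysocka, Short cycles in random regular graphs, *Electron. J. Combin.* 11 (2004).
20. A. Ruciński, When are small subgraphs of a random graph normally distributed?, *Probab. Theory Related Fields* 78 (1988).
21. A. Sah, M. Sawhney, Subgraph distributions in dense random regular graphs, arXiv:2209.00734.
22. A. Scott, A. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma, *J. Stat. Phys.* 118 (2005).
23. N. Wormald, The asymptotic distribution of short cycles in random regular graphs, *J. Combin. Theory Ser. B* 31 (1981).
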